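\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Level sets and the local gradient estimate]
{The speed of level sets and the local gradient estimate for
$p$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kotschwar--Ni local gradient estimate for
positive $p$-harmonic functions, for all $p>1$ and with the constants
originally stated. The variation formula for mean curvature gives a
differential inequality for the speed of the level sets. Evaluating it
at one maximum point yields a stronger, pointwise estimate on the whole
ball.
\end{abstract}

\maketitle

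\section{Introduction}

Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge2$, and
let $p>1$. If $v$ is a positive $p$-harmonic function, that is, a
positive weak solution of $\diver(|\nabla v|^{p-2}\nabla v)=0$, then
$u=-(p-1)\log v$ solves
\begin{equation}\label{eq-u}
\diver\left(|\nabla u|^{p-2}\nabla u\right)=|\nabla u|^p .
\end{equation}
For $p=1$ this is the level set equation of the $1/H$-flow studied by
Huisken and Ilmanen \cite{HI}, and Moser \cite{M} constructed weak
solutions of that flow in $\mathbb R^n$ by letting $p\to1$. The passage
to the limit needs a bound for $|\nabla u|$ which is uniform in $p$. On
manifolds, such a bound is supplied by the following theorem of
Kotschwar and Ni \cite[Theorem 1.1]{KN}. We quote the constants from
their 2007 preprint, and write $t_-=\max\{-t,0\}$.

\begin{theorem}[Kotschwar--Ni]\label{main}
Let $K\ge 0$, and let $B(x_0,R)$ be a ball on which all sectional
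curvatures are at least $-K^2$. If $v>0$ is $p$-harmonic on this ball
and $0<\epsilon<1$, then
\begin{equation}\label{kn}
\sup_{B(x_0,R/2)}|\nabla u|^2\le
\frac{5(n-1)}{R^2(1-\epsilon)}
\left(c_{p,n}+\frac{(n-1)b_{p,n}^2}{8\epsilon}\right)+C,
\end{equation}
where
\begin{align*}
b_{p,n}&=\frac{2(p-1)}{n-1}-2,\\
c_{p,n}&=\left(\frac{2(p/2-1)^2}{n-1}+\frac{(p-2)p}{2}\right)_-
 +\left(\frac p2+1\right)\max\{p-1,1\},\\
C&=\frac{n-1}{1-\epsilon}\left((n-1)K^2
 +\frac{10(n+p-2)(1+KR)+5\max\{p-1,1\}}{R^2}\right).
\end{align*}
\end{theorem}

We shall prove the following pointwise estimate, in which
$r=d(x_0,\cdot)$. Theorem \ref{main} follows from it by arithmetic.

\begin{theorem}\label{pointwise}
Under the same hypotheses, everywhere on $B(x_0,R)$,
\begin{equation}\label{est}
|\nabla u|\le (n-1)K+\frac{\pi\,\Gamma_{p,n}}{2R\cos\frac{\pi r}{2R}},
\end{equation}
where $\Gamma_{p,n}=|n-p|+\frac98(n-1)+\frac12(p-1)$.
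\end{theorem}

The constant $\Gamma_{p,n}$ is bounded as $p\to1$. When the hypotheses
hold on all of $M$, letting $R\to\infty$ gives the sharp bound
$|\nabla u|\le(n-1)K$ of \cite{KN}.

The proof in \cite{KN} applies the method of Cheng and Yau \cite{CY} to
$|\nabla u|^2$ and the linearization of \eqref{eq-u} in divergence form.
It has four computational steps: a nonlinear Bochner formula, an estimate
for the divergence term created by the cut-off, a refined lower bound for
$|\nabla^2u|^2$, and the absorption of the cross terms. The recent survey
of Peres and Wang \cite{PW} explains the estimate along the same lines.
Wang and Zhang \cite{WZ} need only a Ricci lower bound. They keep the
first and third steps and add a Sobolev inequality and Moser iteration,
and their constant is not uniform as $p\to1$. Thus their result does not
contain Theorem \ref{main}, which is still the one invoked for this limit
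(see, for example, \cite{CL}).

We also use the maximum principle, but our unknown is $z=1/|\nabla u|$,
the speed of the level sets of $u$. If $\nu$ is their unit normal and $H$
their mean curvature, then \eqref{eq-u} says that
\[
zH=1+(p-1)\langle\nabla z,\nu\rangle .
\]
Inserting this in the classical variation formula for $H$ and completing
one square gives the only differential inequality we need, Lemma
\ref{speed}. The equation is never linearized, and the cut-off enters
only through bounds for its gradient and Hessian. The refined Hessian
estimate is replaced by $|h|^2\ge H^2/(n-1)$ for the second fundamental
form $h$. No cross terms remain to be absorbed, so the proof ends by
taking a square root.

The idea of comparing the speed with a function of the distance comes
from the interior estimate of Huisken and Ilmanen \cite[Section 3]{HI}
for the smooth $1/H$-flow, where $z=1/H$. Our proof carries that idea
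over to $p>1$. For $p=2$, estimates of the form $(n-1)K+C_n/R$ are due to
Li and Wang \cite{LW}, and pointwise bounds on the whole ball were
obtained by Xu \cite{X} and by Hu and Yu \cite{HY}.

Two standard results are used without proof, as they are in \cite{KN}.
First, a $p$-harmonic function is $C^1$, and is smooth where its gradient
does not vanish (\cite{T}; see also \cite[Section 2]{WZ}). Second, we use
the Hessian comparison theorem \cite{GW}: if $x\ne y$ is not a cut point
of $y$, and the sectional curvatures along the minimizing geodesic from
$y$ to $x$ are at least $-K^2$, then $d_y=d(y,\cdot)$ satisfies
\[
\nabla^2d_y\le(K+1/d_y)\,(g-\nabla d_y\otimes\nabla d_y)
\quad\text{at }x.
\]

\section{The proof of Theorem \ref{pointwise}}

From now on we abbreviate
\[
m=n-1,\qquad q=p-1,\qquad S=m+q,\qquad k=mK .
\]
On the open set where $\nabla u\ne0$, put $z=1/|\nabla u|$ and
$\nu=z\nabla u$, and split $\nabla z=z_\nu\nu+\nabla^\top z$ into its
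parts normal and tangent to the level sets. Let
\[
Lz=\Delta z+(q-1)\nabla^2z(\nu,\nu).
\]
Thus $Lz$ is the contraction of $\nabla^2z$ with the tensor
$A=g+(q-1)\nu\otimes\nu$, which is positive definite and has trace $S$.

\begin{lemma}\label{speed}
Wherever $\nabla u\neq0$ and $\Ric\ge-mK^2g$,
\begin{equation}\label{key}
\bigl(1+(p-n)z_\nu\bigr)^2\le
k^2z^2+m\left(mz_\nu^2+q|\nabla^\top z|^2-zLz\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be the second fundamental form of the level sets and
$H=\diver\nu$ its trace. For $X\perp\nu$ we have
$\langle\nabla_\nu\nu,X\rangle=z\nabla^2u(\nu,X)=zX(1/z)$, so
$z\nabla_\nu\nu=-\nabla^\top z$. The Ricci identity gives
$\diver(\nabla_\nu\nu)=\nu(H)+|h|^2+\Ric(\nu,\nu)$. Taking the divergence
of $\nabla z=z_\nu\nu-z\nabla_\nu\nu$, we therefore obtain the classical
variation formula for the mean curvature, in the form
\begin{equation}\label{variation}
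\Delta z=\nabla^2z(\nu,\nu)+Hz_\nu
-z\left(\nu(H)+|h|^2+\Ric(\nu,\nu)\right).
\end{equation}

Equation \eqref{eq-u} reads $\diver(z^{-q}\nu)=z^{-q-1}$, that is,
$zH=1+qz_\nu$. Its derivative along $\nu$ is
\[
z\,\nu(H)+Hz_\nu=q\nabla^2z(\nu,\nu)-q|\nabla^\top z|^2/z .
\]
Eliminating $\nu(H)$ from \eqref{variation}, we find that
\[
zLz=2zHz_\nu+q|\nabla^\top z|^2-z^2\left(|h|^2+\Ric(\nu,\nu)\right).
\]
Since $m(|h|^2+\Ric(\nu,\nu))\ge H^2-k^2$, it follows that
\[
m\,zLz\le-(zH-mz_\nu)^2+m^2z_\nu^2+mq|\nabla^\top z|^2+k^2z^2 .
\]
This is \eqref{key}, because $zH-mz_\nu=1+(p-n)z_\nu$.
\end{proof}

Our cut-off is $\eta=\cos(ar)$, where $a=\pi/(2R)$. The next lemma is the
Hessian comparison theorem for $\eta$, with the cut locus handled by
Calabi's device \cite{C}.

\begin{lemma}\label{cutoff}
Near any $x_1\in B(x_0,R)$ there is a smooth function $\phi\le\eta$ such
that, at $x_1$,
\[
\phi=\eta,\qquad |\nabla\phi|^2=a^2(1-\phi^2),\qquad
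\nabla^2\phi\ge-(a^2+aK)g .
\]
\end{lemma}

\begin{proof}
If $x_1=x_0$, take $\phi=\eta$, whose Hessian there is $-a^2g$. Otherwise
choose an interior point $y$ of a minimizing geodesic from $x_0$ to
$x_1$, so close to $x_0$ that $\sin(ar(x_1))\le a\,d_y(x_1)$. The
function $\rho=r(y)+d_y$ is smooth near $x_1$, and $\rho\ge r$ with
equality at $x_1$. Take $\phi=\cos(a\rho)$. Then
\[
\nabla^2\phi=-a^2\cos(a\rho)\,\nabla\rho\otimes\nabla\rho
-a\sin(a\rho)\,\nabla^2d_y ,
\]
and the Hessian bound follows from comparison, since
$a\sin(a\rho)(K+1/d_y)\le aK+a^2$ at $x_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
It is enough to prove \eqref{est} for each smaller radius and pass to the
limit, so we may assume that $u$ is $C^1$ on the closed ball. Let
\[
\Lambda=\max\ \eta\,(|\nabla u|-k)
\]
be attained at $x_1$. We must show that $\Lambda\le a\Gamma_{p,n}$, and
may assume that $\Lambda>0$. Then $x_1\in B(x_0,R)$ and $|\nabla u|>k$
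near $x_1$, so $u$ is smooth there. With $\phi$ as in Lemma \ref{cutoff},
\[
(\Lambda+k\phi)z-\phi\ge0\quad\text{near }x_1,
\qquad\text{with equality at }x_1 .
\]
From here on everything is evaluated at $x_1$. Put $W=\Lambda+k\phi$ and
$\lambda=1-kz\in(0,1]$. Then $Wz=\phi$, and the first and second
derivative tests give
\[
W\nabla z=\lambda\nabla\phi,\qquad
W\nabla^2z+k(\nabla\phi\otimes\nabla z+\nabla z\otimes\nabla\phi)
\ge\lambda\nabla^2\phi .
\]
The first relation implies that
\[
W^2\left(mz_\nu^2+q|\nabla^\top z|^2\right)\le S\lambda^2|\nabla\phi|^2.
\]
The second, multiplied by $Wz=\phi$, becomes
$W^2z\nabla^2z\ge
\lambda\phi\nabla^2\phi-2\lambda(1-\lambda)\nabla\phi\otimes\nabla\phi$.
Contracting with $A$, we get
\[
-W^2zLz\le S\left(2\lambda(1-\lambda)|\nabla\phi|^2+(a^2+aK)\phi\right).
\]
Multiply \eqref{key} by $W^2$ and insert these two bounds. Since
$\lambda^2+2\lambda(1-\lambda)\le1$ and
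$|\nabla\phi|^2+a^2\phi=a^2(1+\phi-\phi^2)\le\frac54a^2$, the result is
\begin{align*}
\bigl(W+(p-n)\lambda\phi_\nu\bigr)^2
&\le(k\phi)^2+aS\,k\phi+\tfrac54a^2mS\\
&\le\left(k\phi+a\left(\tfrac12S+\tfrac58m\right)\right)^2 ,
\end{align*}
where the last step uses $(\frac12S+\frac58m)^2\ge\frac54mS$. Taking
square roots and using $|\lambda\phi_\nu|\le a$, we conclude that
\[
\Lambda=W-k\phi\le a\left(|n-p|+\tfrac12S+\tfrac58m\right)
=a\Gamma_{p,n}.\qedhere
\]
\end{proof}

\begin{remark}
When $p=2$ we have $A=g$, and only the trace of the Hessian bound in
Lemma \ref{cutoff} is used. So, as in \cite{KN}, the assumption
$\Ric\ge-(n-1)K^2g$ suffices in that case.
\end{remark}

\section{The proof of Theorem \ref{main}}

Only a comparison of constants remains. Set
\[
X=kR+\tfrac72m+2q,\qquad Y=\tfrac32|m-q| .
\]
On $B(x_0,R/2)$ the cosine in \eqref{est} is at least $1/\sqrt2$. Since
$\pi/\sqrt2<\frac94$ and $|m-q|\le m+q$, Theorem \ref{pointwise} gives
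there
\[
R|\nabla u|\le kR+\tfrac94|m-q|+\tfrac{81}{32}m+\tfrac98q\le X+Y .
\]
By the Cauchy--Schwarz inequality,
$(X+Y)^2\le X^2/(1-\epsilon)+Y^2/\epsilon$. Hence
$(1-\epsilon)R^2|\nabla u|^2$ is at most $X^2-Y^2+Y^2/\epsilon$, which
equals
\begin{equation}\label{ours}
k^2R^2+(7m+4q)kR+10m^2+\tfrac{37}2mq+\tfrac74q^2
+\frac{9(m-q)^2}{4\epsilon}.
\end{equation}
On the other hand, $b_{p,n}=2(q-m)/m$ and
$c_{p,n}+\max\{q,1\}\ge\frac12q(q+5)$. So the right side of \eqref{kn},
multiplied by $(1-\epsilon)R^2$, is at least
\begin{equation}\label{theirs}
k^2R^2+10(m+q)kR+10m^2+\tfrac{45}2mq+\tfrac52mq^2
+\frac{5(m-q)^2}{2\epsilon}.
\end{equation}
As $m\ge1$, each term of \eqref{ours} is at most the corresponding term
of \eqref{theirs}. This proves Theorem \ref{main}.\qed

\begin{remark}
The 2007 preprint of \cite{KN} uses a cut-off with $\theta(\frac12)=1$,
$\theta(1)=0$ and $(\theta')^2\le10\,\theta$. These conditions are
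incompatible, because the last one forces $|(\sqrt\theta)'|<2$. In that
argument the number $10$ has to be enlarged, which affects only the
numerical constants. The proof above shows that \eqref{kn} holds as it
was stated.
\end{remark}

\end{document}
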